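\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmrk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmrk}\em}{\end{rmrk}}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bad}{\mathcal{B}}
\newcommand{\hm}{\mathcal{H}}
\newcommand{\si}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\proofof}[1]{\noindent\textsc{Proof of {#1}.} }

\begin{document}

\title{Ergodic billiards with an infinite cusp\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lenci proved that the planar billiard under the graph of a convex function $f$ is ergodic when $f$ is a regular perturbation of a negative power. We consider the tables $Q=\{(x,y)\in[0,+\infty)\times\R^n \mid y\in f(x)P\}$, where $n\ge1$ is arbitrary and $P$ is a convex polytope in general position. They may have infinite volume, and edges of infinite size.

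For a class of $f$ that contains the perturbed powers, as well as exponential and superexponential profiles, we prove that the billiard is conservative and ergodic, and that the return map to the base of $Q$ has the $K$-property.
\end{abstract}

\section{Introduction}

The subject of this paper is a family of unbounded billiard tables that originates in \cite{le2,le3}. There, $f$ is a positive convex function tending to zero, and the table is the part of the first quadrant below its graph. Hyperbolicity is established in \cite{le2} for many $f$, and ergodicity for pure powers. The main result of \cite{le3} is ergodicity for $f(x)=\upsilon(x)x^{-\alpha}$, where $\alpha>0$ and $x^i\upsilon^{(i)}(x)/\upsilon(x)\to0$ for $i=1,2,3$.

Later work has refined the planar picture. Arbieto, Markarian, Pacifico and Soares \cite{amps} studied the $K$-property and mixing rates. Lenci, P\`ene and Zhang \cite{lpz} obtained limit theorems for dispersing tables whose infinite cusps are exact powers. We know of no ergodicity theorem for a table with an infinite cusp in dimension three or more. Here we prove one in every dimension, for a horn whose section at abscissa $x$ is the polytope $f(x)P\subset\R^n$.

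Three difficulties appear when $n\ge2$. First, each wall is a cylinder, so a collision disperses in only one of the $n$ transversal directions. Second, the multidimensional local ergodicity theorem of \cite{bcst} requires a compact table with algebraic walls. Third, and most seriously, the walls meet along edges that run the whole length of the cusp. Their size is of order $\int f^{n-2}dx$, which in dimension three is infinite for every $f$. The usual estimate for neighborhoods of the singularities therefore diverges.

The remedy is that a trajectory cannot reach a great depth at once. It must first make many excursions of comparable depth, and each of them contracts stable vectors by a power of $f$. The total contraction beats every power of $f$, and this pays for the edges. A planar precursor of the comparison between consecutive excursions is \cite[Prop.~4.1]{le3}.

Our general scheme, with its convergent fronts and its tail bound, is that of Sinai and Chernov \cite{sc,kss,lw}. The use of signs to separate exceptional hypersurfaces comes from \cite{lw,sim}. We do not use the theory of Katok and Strelcyn or any local ergodicity theorem. Instead we run Hopf's argument with fronts of finite depth, deduce that invariant sets have locally finite perimeter, and show that the perimeter vanishes.

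\medskip

Section 2 states the theorem and fixes notation. Section 3 contains the contraction estimates, Section 4 treats the singularities, and Section 5 proves ergodicity.

Since the invariant measure can be infinite, we specify that \emph{ergodic} has its strong meaning here: every invariant set is null or has null complement. This implies ergodicity as defined in \cite{le2,le3}.

\section{Main result and generalities}

Let $n\ge1$, and let $P=\{y\in\R^n \mid a_i\cdot y\le1,\ i=1,\dots,m\}$ be a bounded polytope with $m$ facets. We assume that
$$
\mbox{any $n$ of the vectors $a_i$ are linearly independent.} \eqno{\mathrm{(P)}}
$$
This holds for intervals, simplices, polygons without parallel sides, and generic polytopes.

For nonnegative quantities, $A\ll B$ means $A\le CB$, and $A\sim B$ means $A\ll B\ll A$. The letters $c,C$ denote positive constants that may change from line to line. Let $f:[0,+\infty)\longrightarrow(0,+\infty)$ be $C^2$ and vanish at infinity, with $f''>0$. We assume that
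$$
f f''\sim (f')^2; \eqno{\mathrm{(F1)}}
$$
$$
x\,|f'(x)|\le C_\delta\, f(x)^{1-\delta},\qquad\mbox{for every }\delta>0; \eqno{\mathrm{(F2)}}
$$
$$
f''\mbox{ is uniformly H\"older continuous.} \eqno{\mathrm{(F3)}}
$$
The table is $Q:=\{(x,y)\mid x\ge0,\ y\in f(x)P\}\subset\R^{n+1}$. We call $Q\cap\{x=0\}$ its \emph{base}.

\begin{theorem}\label{main}
Assume \emph{(P)} and \emph{(F1)--(F3)}. The first-return map to the base is a $K$-automorphism. The billiard flow in $Q$ and its collision map are conservative and ergodic.
\end{theorem}

Here are some admissible profiles, shifted if necessary.
\begin{itemize}
\item The functions $\upsilon(x)x^{-\alpha}$ of \cite{le3}, provided $f''$ is positive and locally H\"older. Indeed $ff''/(f')^2\to1+1/\alpha$, $x|f'|/f\to\alpha$ and $f'''\to0$, by \cite[Lemma 3.1]{le3}. The volume of $Q$ is infinite if $\alpha<1/n$.
\item $x^{-\alpha}(1+\eps\sin\log x)$ for small $\eps>0$, which is not regularly varying.
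\item $\exp(-x^\alpha)$ for any $\alpha>0$, and $\exp(-e^x)$.
\end{itemize}

\begin{remark}
For $n=1$ and $P=[-1,1]$, the billiard of \cite{le2,le3} is the quotient of ours by $y\mapsto-y$. So Theorem \ref{main} contains the result of \cite{le3}, under the proviso above, and also the exponential case conjectured in \cite[Sec.~2]{le2}. It does not cover sections that violate (P), such as the square, or profiles that decay more slowly than every power.
\end{remark}

Rescale so that $f(0)=1$, and set
$$
\ell:=f/|f'|,\qquad h:=f|f'|,\qquad d:=-\log f .
$$
By (F1), $\ell'$ is bounded and $-(\log|f'|)'\sim1/\ell=d'$. This has three consequences. The increments of $d$, $-\log|f'|$ and $-\log h$ are comparable. On an interval where $d$ grows by a fixed amount, each of $f,|f'|,f'',\ell$ varies by a bounded factor, and the length of the interval is $\sim\ell$. Finally, $1+x$, $\ell$ and $1/|f'|$ are $\ll f^{-C}$. By (F2), $|f'|\ll f^{1/2}$, so $f''$ is bounded.

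Write $q=(x,y)$ for the position and $v=(u,p)$ for the unit velocity. The \emph{walls} are the base, where $g_0:=x$ vanishes, and the \emph{faces}, where $g_i:=f(x)-a_i\cdot y$ vanishes. Two walls meet transversally, along an \emph{edge}. A collision is \emph{regular} if it is not tangential and not on an edge. An orbit is regular if all its collisions are. The segment between two collisions is a \emph{link}. Since the $g_i$ are convex, the ends of a link of a regular orbit lie on different walls.

At a regular collision $v^+=v^-+\beta\nabla g_i$, with $\beta=2|\nabla g_i\cdot v|/|\nabla g_i|^2\ll1$. On a face this reads
\begin{equation}\label{kick}
\Delta u=\beta f'(x)<0,\qquad \Delta p=-\beta a_i .
\end{equation}
Thus $x(t)$ is concave on each \emph{excursion}, that is, between consecutive collisions with the base. If $R$ is its maximum, we call $d(R)$ the \emph{depth} of the excursion.

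Extend $f$ convexly to the left. The convex bodies $\{g_i\le0\}$ through a boundary point have a common interior point, found by moving in the direction $(-\eps,y)$. Hence the distance to an intersection of these bodies is locally bounded by a multiple of the largest distance to one of them. Under this non-degeneracy condition, Burago, Ferleger and Kononenko \cite{bfk} prove that every point has a neighborhood in which a trajectory makes a bounded number of collisions before leaving. So on compact parts of $Q$ \emph{the number of collisions per unit time is bounded}.

Vectors leaving the base form the set $\Sigma:=\{z=(y,p)\mid y\in\mathrm{int}\,P,\ |p|<1\}$, with the finite measure $d\mu=dy\,dp$. The point $0\in\Sigma$ corresponds to the orbit on the axis. The return map is denoted by $F$, and $F^k=(y_k,p_k)$. It preserves $\mu$, and $(y,p)\mapsto(y,-p)$ conjugates it to $F^{-1}$.

A variation of a regular orbit is described by a Jacobi field $J(t)\perp v$, affine on each link. At a collision $J$ is reflected in the tangent hyperplane. The variations of the collision point and time satisfy
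\begin{equation}\label{dq}
\delta q=(\delta x,\delta y)=J^\pm+v^\pm\delta t,\qquad \nabla g_i\cdot\delta q=0 .
\end{equation}
The symplectic form $\omega(J_1,J_2)=J_1\cdot\dot J_2-\dot J_1\cdot J_2$ is conserved. The quadratic form $E:=J\cdot\dot J=\frac12\frac{d}{dt}|J|^2$ equals $\delta y\cdot\delta p$ on $\Sigma$. Differentiating the reflection law and multiplying by $\delta q$, we find that over any time interval
\begin{equation}\label{E}
\Delta E=\int|\dot J|^2dt+\sum\beta f''(x)\,(\delta x)^2\ge0 ,
\end{equation}
where the sum is over the collisions with the faces.

We say that $J$ is \emph{focused at $T$} if $T$ is the time of a collision with the base and $J(T)=0$. If $J\not\equiv0$, then before $T$ we have $E<0$, and $|J|^2$ is convex and decreasing. In particular there are no conjugate points.

\section{Hyperbolicity}

We begin with the geometry of an excursion.

\begin{lemma}\label{exc}
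\emph{(i)} A regular semiorbit off the axis hits the base infinitely often.

\emph{(ii)} Let an excursion have maximal abscissa $R$, and let its first collision with a face have abscissa $x_1$. Then $f(R)\sim h(x_1)$, and $f(x)|p|\sim f(R)$ from that collision until $x=R$.

\emph{(iii)} For every $\delta>0$, the depths of consecutive excursions satisfy $d_{j+1}\le(1+\delta)d_j+C_\delta$.
\end{lemma}

\proof At a point of abscissa $x$ on any face, the tangent hyperplane passes through $(x+\ell,0)$. Consider the rescaled angular momentum about that point,
$$
M:=f'(x)\,(-\ell,y)\wedge(u,p),
$$
whose components are $fp-f'uy$ and $f'\,y\wedge p$. Collisions with the faces preserve $|M|$. On a link $|\dot M|\ll ff''|u|$. Also $\big||M|-f|p|\big|\ll h$ and $ff''\le-h'$. So, along an arc that avoids the base and lies in $\{x\ge X\}$,
\begin{equation}\label{adia}
\mbox{the oscillation of $f(x)|p|$ is at most }C_0\,h(X).
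\end{equation}

Take a collision with a face, at $x_1$, after which $u\ge0$. Just after it $f'u-a_i\cdot p\ge0$, whence $|p|\gg|f'(x_1)|$. This bound persists while $u\ge0$, because $u$ decreases. Choose $X>x_1$ with $|f'(X)|=c|f'(x_1)|$, where $c$ is so small that $|p|\ge2C_0|f'(X)|$. Then $f(X)\sim f(x_1)$. Using (\ref{adia}) beyond $X$, we get
\begin{equation}\label{low}
f(x)\ge f(x)|p|\gg h(x_1)\qquad\mbox{as long as }u\ge0 .
\end{equation}

If a semiorbit never meets the base, then $u\ge0$ forever. Off the axis it must hit a face, so it is bounded by (\ref{low}). By (\ref{kick}), $\sum\beta<\infty$, so $v$ converges to a unit vector. This is impossible for a bounded orbit, and (i) follows.

On the first link of an excursion,
\begin{equation}\label{first}
|p|\ll|f'(x_1)| .
\end{equation}
This is trivial if $x_1\le1$. Otherwise the link crosses an interval of length $\sim\ell(x_1)$ on which $|y|\ll f(x_1)$. Now (\ref{adia}) gives $f|p|\ll h(x_1)$ for $x\ge x_1$. At the collision where $u$ changes sign, $|u|\ll|f'(R)|$, so $|p|\ge1/2$ if $R$ is large. Thus $f(R)\ll h(x_1)$, which is also clear for bounded $R$. Together with (\ref{low}) this proves (ii). When $R=x_1$ the lower bound is immediate.

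For (iii), let $x_-$ and $x_+$ be the abscissas of the collisions just before and just after a collision with the base. By (ii) and time reversal, $d_j=-\log h(x_-)+O(1)$ and $d_{j+1}=-\log h(x_+)+O(1)$. We may assume that $x_+>x_-$ and that $x_+$ is large. The two links have the same $p$, which satisfies (\ref{first}). Hence
$$
f(x_-)\ll|y_-|\ll f(x_+)+x_+|f'(x_+)|\ll C_\delta f(x_+)^{1-\delta}.
$$
Therefore $d_{j+1}-d_j\le C(d(x_+)-d(x_-))+C\le C\delta\,d_{j+1}+C_\delta$. As $\delta$ is arbitrary, (iii) follows.
\qed

\begin{lemma}\label{deep}
Let an excursion of depth $D\ge C$ occupy the time interval $[s,s']$, and let $J$ be focused at $T\ge s'$. Then
$$
|E(s')|\le e^{-cD}|E(s)|,\qquad |J(s')|^2\le e^{CD}|E(s)| .
$$
\end{lemma}

\proof Call \emph{window} a part of the outgoing leg on which $d(x)$ runs through $[j,j+1]$, where $j$ is an integer with $d(x_1)+C_1\le j\le D-C_1$. The large constant $C_1$ is fixed below. Since $f(R)\ll h(x_1)\ll f(x_1)^{3/2}$, there are at least $D/3-C$ windows.

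Fix a window, and let $f,f',f'',\ell,|p|$ denote their values at any of its points. By Lemma \ref{exc}(ii), $|p|\sim f(R)/f$ is small and $|p|/|f'|\sim h(x_1)/h$ is large. In particular $u\ge1/2$, and the window lasts a time $\sim\ell$. Divide it into $N\sim|p|/|f'|$ intervals with lengths between $C_2f/|p|$ and $2C_2f/|p|$. We choose $C_2$ large first, and then $C_1$.

On one such interval, (\ref{kick}) gives
$$
\sum\beta f(x)=\int|p|^2dt-\Delta(y\cdot p).
$$
Since $|y\cdot p|\ll f|p|$, we have $\sum\beta\sim C_2|p|$, with constants independent of $C_2$. Suppose that at most $n$ faces are hit. By (P) there is a vector $e$, of bounded length, with $a_i\cdot e=1$ for all of them. Then $\sum\beta=-\Delta(e\cdot p)\ll|p|$, a contradiction for large $C_2$. So in each interval the vectors $a_i$ of the faces hit span $\R^n$.

Write $J=(J_x,J_y)$ and $Y:=J_y-J_x\,p/u$. Then $|Y|\sim|J|$, and $|\dot Y|\ll|\dot J|$ on links. At a collision, (\ref{dq}) gives $Y^\pm=\delta y-\delta x\,p^\pm/u^\pm$ and $a_i\cdot\delta y=f'\delta x$. Hence
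$$
|Y^+-Y^-|\ll\beta|\delta x|,\qquad
|a_i\cdot Y^-|=|\nabla g_i\cdot v^-|\,|\delta x|/u^-\ll\beta|\delta x| .
$$
Because the $a_i$ span, $\max|Y|\ll\sum\beta|\delta x|+\int|\dot J|dt$ on each interval.

Let $\Delta E$ be the increment over the window, and pick an interval whose increment is at most $\Delta E/N$. There, by (\ref{E}) and Cauchy--Schwarz,
$$
|J|^2\ll\left(\frac{|p|}{f''}+\frac f{|p|}\right)\frac{\Delta E}N\ll\ell\,\Delta E .
$$
Since $\int|\dot J|dt\ll(\ell\,\Delta E)^{1/2}$, the bound $|J|^2\ll\ell\,\Delta E$ holds on the whole window. At some time of the window $|\dot J|^2\ll\Delta E/\ell$, and there $|E|\ll\Delta E$. As $E$ is negative and increasing, each window reduces $|E|$ by a fixed factor. This is the first claim. The second follows from $|J|^2\ll\ell\,\Delta E$ and $\ell\ll e^{CD}$.
\qed

Away from the cusp, hyperbolicity need not be uniform. Call a semiorbit \emph{plain} if it is regular, is off the axis, and has no link with $u=0$.

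\begin{lemma}\label{plain}
Along a plain semiorbit, the increment $\Delta E$ over a long enough initial segment is a positive definite quadratic form in $J$.
\end{lemma}

\proof These forms increase with the segment. So it suffices to show that a field with $\Delta E=0$ on the whole semiorbit vanishes. By (\ref{E}), $\dot J=0$, and $\delta x=0$ at all collisions with the faces. On the base $\delta x=0$ automatically. Since $u\ne0$, (\ref{dq}) shows that $\delta t$, and hence $\delta q$, is the same at the two ends of each link. So $\delta q$ is a fixed vector $(0,e)$, with $a_i\cdot e=0$ for all faces hit.

If these $a_i$ span $\R^n$, then $e=0$. So $J$ is parallel to $v$, and $J=0$. If they do not, then by (P) there is $e'$ with $a_i\cdot e'=1$ for all of them, and (\ref{kick}) gives $\sum\beta<\infty$. Then $p$ converges, and its limit is $0$ because $y$ is bounded. Thus $|u|\to1$. But $u$ changes sign during each excursion, which by (\ref{kick}) contradicts $\sum\beta<\infty$.
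\qed

Let $\Gamma$ be either $\Sigma$ or a local cross-section in the interior of the phase space on which $u\ne0$. A hyperplane tangent to $\Gamma$ is the $\omega$-orthogonal of a vector $\xi$, unique up to a factor. Call the hyperplane \emph{negative}, \emph{positive} or \emph{nonnegative} according to the sign of $E(\xi)$.

Let $\hm$ denote $(2n-1)$-dimensional Hausdorff measure. Let $\si$ be the set of \emph{singular elements} $(q,v)$, those tangent to a face or based on an edge. It lies in finitely many $C^1$ manifolds of dimension $2n-1$.

\begin{lemma}\label{align}
\emph{(i)} $\hm$-almost every point of $\Sigma$ has a plain future or a plain past.

\emph{(ii)} If $Z\subset\Sigma$ is $(2n-1)$-rectifiable with nonnegative tangent hyperplanes, then $\hm$-almost every point of $Z$ has a plain future.

\emph{(iii)} For almost every element of $\si$, the backward ray either leaves $Q$ at once, or enters its interior and continues as a plain semiorbit.
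\end{lemma}

\proof A forward semiorbit off the axis that is not plain has a first exceptional event. This is an element of $\si$, or an element with $u=0$ leaving a face after a regular collision. Elements of the latter kind also form manifolds of dimension $2n-1$.

To each event we attach a Jacobi field $\xi$. At an element of $\si$, take $J=0$ and $\dot J=\nu$, where $\nu$ is a unit vector orthogonal to $v$ and to the face or edge in question. At an element with $u=0$, take $J=(1,0)$ and $\dot J=0$. The symplectic product of $\xi$ with a variation is $-\nu\cdot\delta q$ in the first case and $\delta u$ in the second. So it vanishes on variations within the manifold of events. Moreover $E(\xi)<0$ before the event. In the second case this is because $\delta x=1$ in (\ref{E}).

Flow these manifolds back to $\Gamma$. The points whose future is not plain are then covered by countably many $C^1$ images of $(2n-1)$-manifolds. By the area formula they form a rectifiable set whose tangent hyperplane is negative $\hm$-a.e. By time reversal, the points whose past is not plain form a rectifiable set with positive tangent hyperplanes. Two rectifiable sets have the same tangent space at $\hm$-almost every common point. This gives (i) and (ii).

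For (iii), discard the null set of elements with $u=0$, and of edge elements that are tangent to a wall. The flow is not tangent to $\si$ at the others, because $f''>0$. If the backward ray enters $Q$, place $\Gamma$ across it. Then $\si$ is locally immersed in $\Gamma$ as a negative hypersurface, and the same argument applies.
\qed

From here until the end of the proof of Proposition \ref{local}, fix $z_*\in\Sigma$ with a plain future or a plain past. Constants may depend on $z_*$. Take small concentric closed balls $U_0\subset\mathrm{int}\,U\subset\Sigma\setminus\{0\}$ about $z_*$. By Lemma \ref{plain} and continuity there is $L$ such that every orbit through $U$ satisfies
\begin{equation}\label{suff}
\Delta E\gg|J|^2+|\dot J|^2 .
\end{equation}
Here the right side is taken at the passage through $U$. The left side is taken over the next $L$ units of time if the future of $z_*$ is plain, and over the previous $L$ units otherwise.

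Links adjacent to $U$ have length $\gg1$. So focused fields satisfy $|\dot J|\ll|J|$ at each passage through $U$ before the focus.

\begin{proposition}\label{contr}
Let a regular orbit start in $U$ at time $0$, and let $J$ be focused at $T$. Let $i(t)$ be the number of returns to $U$ up to time $t$. There is $\lambda<1$ such that, for every $K\ge0$,
$$
|J(t)|\le C_K\,\lambda^{i(t)}f(x(t))^K\,|J(0)|,\qquad 0\le t\le T .
$$
\end{proposition}

\proof Let $t_i$ be the return times and $e_i:=|E(t_i)|$. Choose $b$ so that $b$ returns take longer than $L$. If $i\ge b$ and $t_{i+b}\le T$, then (\ref{suff}) gives
$$
e_{i+b}\le e_i\ll|J(t_i)|^2\ll e_{i-b}-e_{i+b}.
$$
So $e_i$ decays exponentially. As $|J|$ is decreasing, $|J(t_i)|\ll\lambda^i|J(0)|$ for all $i$.

Let $s$ be the last passage through $U$ up to time $t$, and put $D:=d(x(t))$. It remains to show that $|J(t)|\le C_Ke^{-KD}|J(s)|$, and we may assume that $D$ is large. The excursion starting at $s$ has bounded depth. Indeed, by (\ref{first}) and (F2), its initial point would tend to $0\notin U$ if $x_1\to\infty$.

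Fix an integer $N$, and consider the first excursion after $s$ of depth at least $D$. By Lemma \ref{exc}(iii), if $D$ is large in terms of $N$, it is preceded by $N+1$ excursions that occur after $s$ and have depths in $[D/2,D)$. Apply the first bound of Lemma \ref{deep} to $N$ of them, and the second bound to the last one:
$$
|J(t)|^2\le e^{CD-cND/2}|E(s)|\ll e^{CD-cND/2}|J(s)|^2 .
$$
Now take $N$ large in terms of $K$.
\qed

\section{Neighborhoods of the singularities}

Let $z\in U_0$ have a regular future. Since there are no conjugate points, the level set of $y_k$ through $z$ is locally a graph $p=\pi_k(y)$. Its slope $B_k$ is symmetric, negative definite, and bounded on $U$ uniformly in $k$.

For small $r$, continue this graph along the radii of the ball $|y-y(z)|\le r$, for as long as the orbits stay regular up to the $k$-th return. The result is the \emph{front} $W_k(z)\subset U$. We say that $z$ is \emph{$r$-good} if
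\begin{itemize}
\item every $W_k(z)$ is a graph over the whole closed ball, and
\item every limit point of $W_k(z)$, as $k\to\infty$, has a regular future.
\end{itemize}
Let $\bad^+_r$ be the set of the other points of $U_0$. Time reversal defines $W_{-k}(z)$, $\pi_{-k}$, $B_{-k}$ and $\bad_r^-$.

\begin{proposition}\label{tail}
We have $\mu(\bad^\pm_r)\ll r$. If $Z\subset U_0$ is a compact set of points with regular future, then for every $L'>0$
$$
\mu\{z\in\bad_r^+\mid\mathrm{dist}(z,Z)\le L'r\}=o(r),\qquad r\to0 .
$$
\end{proposition}

We need two lemmas. Call $(q,v)\in\si$ \emph{tame} if the conclusion of Lemma \ref{align}(iii) holds for $(q,\varpi v)$ whenever $\varpi$ is a product of reflections in the tangent hyperplanes at $q$. There are countably many such products, and they preserve the measure on directions. On a tangential element off the edges they act trivially. So almost every element of $\si$ is tame.

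Write $\dot g_i=\nabla g_i\cdot v$. For small $\eta>0$ and a large constant $C_*$, define on the phase space
\begin{align*}
\psi_\eta:={}&\eta^{-1/2}\sum_{i\ge1}\one\{g_i\le C_*\eta,\ |\dot g_i|\le C_*\eta^{1/2}\}\\
&+\sum_{i\ne j}\sum_\tau\tau^{-1}\one\{g_i\le C_*\eta,\ g_j\le C_*\tau,\ |\dot g_i|\le C_*\eta/\tau\},
\end{align*}
where $\tau$ runs over the numbers $2^l\eta\le\eta^{1/2}$, $l\ge0$.

\begin{lemma}\label{tube}
\emph{(i)} Let $\gamma$ be a regular trajectory, and let $\gamma_*$ have its first singularity at time $t_0$. If $|\gamma-\gamma_*|\le\eta$ on $I=[t_0-\eta^{1/2},t_0]$, then $\int_I\psi_\eta(\gamma,\dot\gamma)\,dt\ge1/4$.

\emph{(ii)} $\int_{\{d\le D\}}\psi_\eta\,dq\,dv\ll e^{CD}\eta$.

\emph{(iii)} Given $D$ and $\delta>0$, there is a compact set of tame elements such that, for each open neighborhood $O$ of it,
$$
\limsup_{\eta\to0}\ \eta^{-1}\int_{\{d\le D\}\setminus O}\psi_\eta\,dq\,dv\le\delta .
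$$
\end{lemma}

\proof (i) Let $\gamma_*(t_0)$ lie on wall $i$, and let $\varrho$ be the least value of $g_j$, $j\ne i$, at that point. If $\varrho\le C\eta$, the term with $\tau=\eta$ is active throughout $[t_0-\eta,t_0]$.

Otherwise the singularity is a tangency to face $i$. Take the largest $\tau\le\min(c\varrho,\eta^{1/2})$ of the allowed form. On $[t_0-\tau,t_0]$ neither trajectory meets another wall, and $\gamma_*$ is straight. So there $g_i(\gamma)\ll\tau^2+\eta\ll\eta$. The trajectory $\gamma$ has at most one collision in that interval, hence a straight piece of length at least $\tau/2$. On it $0\le g_i\ll\eta$ and $|\ddot g_i|\ll1$, so $|\dot g_i|\ll\eta/\tau$. Since either $\tau\ge\eta^{1/2}/2$ or $\varrho\ll\tau$, the claim follows.

(ii) On $\{d\le D\}$ both $x$ and $1/|f'|$ are $\ll e^{CD}$. The set $\{g_i\le C_*\eta,\ g_j\le C_*\tau\}$ has volume $\ll e^{CD}\eta\tau$. Indeed, for two faces $y$ is confined to a slab of width $\ll\tau$, and then $x$ to an interval of length $\ll e^{CD}\eta$. The case of the base is simpler. The condition on $\dot g_i$ selects directions of measure $\ll\eta/\tau$. So the $l$-th term contributes $\ll e^{CD}2^{-l}\eta$. The first sum contributes $\ll e^{CD}\eta$ in the same way.

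(iii) By the last estimate, the terms with $l>l_0$ contribute at most $\delta/2$ if $l_0$ is large. Each remaining term, divided by $\eta$, is at most a constant times the normalized indicator of a shrinking tube around one of the manifolds that make up $\si$. The normal coordinates are $(g_i,g_j)$ or $(g_i,\dot g_i)$. So its integral over a compact set has upper limit at most a constant times the volume of $\si$ in that set. Now use the fact that almost every element of $\si$ is tame.
\qed

\begin{lemma}\label{tame}
A tame element has a neighborhood $O$, and there are $L_1,b,\rho>0$, with the following property. Let $\gamma$ and $\tilde\gamma$ be regular trajectories with $(\gamma,\dot\gamma)(t')\in O$ and $|\tilde\gamma-\gamma|\le\rho$ on $[t'-L_1,t']$. Then every field along $\tilde\gamma$ focused at $T\ge t'$ satisfies $|J(t'-1)|^2\le b\,|E(t'-L_1)|$.
\end{lemma}

\proof Let $t'=0$, and take regular trajectories whose elements at time $0$ converge to the tame element $(q,v)$. They have boundedly many collisions in $[-1,0]$. Along a subsequence, all these collision times converge. The collisions whose times tend to $0$ turn $v$, in the limit, into some $\varpi v$, where $\varpi$ belongs to a finite set.

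The limit trajectory therefore arrives at $q$ from within $Q$ with velocity $\varpi v$. By tameness its past is plain. By Lemma \ref{plain}, $\Delta E$ is positive definite on a segment of that past which ends before time $-1$. This persists for trajectories that are uniformly close on a slightly longer segment, since these are also close in phase space between collisions. As $|J|$ decreases and $E\le0$, the inequality follows for each of the finitely many $\varpi$. A compactness argument then gives $O$ and $\rho$.
\qed

\proofof{Proposition \ref{tail}} Almost every point has a regular future, by the proof of Lemma \ref{align}. Let $\gamma$ be the trajectory of such a point $z\in U_0$.

Shift the time on the trajectories of $W_k(z)$ so that all of them make their $k$-th return at the same instant as $\gamma$. The shifts are $O(r)$, and the derivative along a radius of the front is then exactly a focused field $J$. Proposition \ref{contr} with $K=1$ shows that, at each time, these trajectories are within $O(r)$ of $\gamma$, and that their values of $f(x)$ are comparable. In particular they pass through $U$ whenever $\gamma$ passes through $U_0$. Hence each such trajectory $\tilde\gamma$ satisfies
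\begin{equation}\label{close}
|\tilde\gamma(t)-\gamma(t)|\le C_K\,r\,\lambda^{i(t)}f(x(t))^K ,
\end{equation}
where now $i(t)$ counts the returns of $\gamma$ to $U_0$, and $x(t)$ refers to $\gamma$.

Suppose $z\in\bad_r^+$. Then some limit $\gamma_*$ of such trajectories has a first singularity at a time $t_0\gg1$, and it satisfies (\ref{close}) up to that time. Put $i:=i(t_0)$, $D:=\lfloor d(x(t_0))\rfloor$ and
$$
\eta:=C'_K\,r\,\lambda^ie^{-KD},\qquad K\ge2 .
$$
For small $r$, the interval $I=[t_0-\eta^{1/2},t_0]$ lies between the returns number $i-1$ and $i+1$, and $|d(x)-D|\le2$ on it. For a suitable $C'_K$, Lemma \ref{tube}(i) gives $\int_I\psi_\eta\,dt\ge1/4$.

For fixed $i$, the orbit segments between the $i$-th and $(i+1)$-th returns to $U_0$ are disjoint for distinct $z$. The Liouville measure on their union is $d\mu\,dt$. By Lemma \ref{tube}(ii), the points with given $(i,D)$ therefore have measure
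\begin{equation}\label{iD}
\ll e^{CD}\eta= C'_K\,r\,\lambda^ie^{(C-K)D}.
\end{equation}
Fixing $K>C$ and summing over $(i,D)$ gives $\mu(\bad_r^+)\ll r$. The bound for $\bad_r^-$ is symmetric.

For the second claim, fix $\delta>0$. By (\ref{iD}), all but finitely many pairs $(i,D)$ contribute at most $\delta r$ in total. For the remaining pairs, $\eta\sim r$. By Lemma \ref{tube}(iii) we can choose a finite union $O$ of neighborhoods from Lemma \ref{tame} so that, for small $r$, the points whose orbit avoids $O$ during $I$ contribute at most $\delta r$.

Suppose finally that the orbit is in $O$ at some $t'\in I$. Given $T_0$, the orbits starting near $Z$ are regular up to time $T_0+2$. So $t'\ge T_0$ when $r$ is small and $\mathrm{dist}(z,Z)\le L'r$. By convexity of $|J|^2$, a focused field that starts at time $0$ satisfies $|E(t)|\le|J(0)|^2/2t$. Lemma \ref{tame} then improves (\ref{close}), for $t\ge t'-1$, to
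$$
|\gamma_*(t)-\gamma(t)|\le\eta':=C\,r\,(b/T_0)^{1/2},
$$
provided $T_0$ is large. Repeat the count (\ref{iD}) with $\eta'$ in place of $\eta$, for the finitely many pairs left. These points contribute at most $\delta r$ if $T_0$ is large enough.
\qed

\section{Ergodicity}

Set $D_k:=|\det\partial y_k/\partial p|$, for $k$ of either sign. The next lemma takes the place of absolute continuity.

\begin{lemma}\label{dist}
For almost every $r$-good $z$ there are $C<\infty$ and $\theta<1$ such that, for all large $k$, all $w\in W_k(z)$ and all $0\le j\le k$,
$$
D_k(w)\le C\,D_k(z),\qquad |F^jw-F^jz|\le C\theta^j .
$$
\end{lemma}

\proof We first show that there is an exponent $A$ such that, for almost every $z$ and all large $j$, the $j$-th excursion has these properties:
\begin{itemize}
\item it has at most $j^A$ collisions;
\item its links have lengths in $[j^{-A},j^A]$;
\item $|\nabla g\cdot v|\ge j^{-A}$ at each of its collisions.
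\end{itemize}
The excursions that reach $\{f\le j^{-2}\}$ have measure $\ll j^{-2n}$, since the flux through the section at $x$ is $f(x)^n\mu(\Sigma)$. In $\{f\ge j^{-2}\}$ the total collision measure is $\ll j^C$. The collisions there with $|\nabla g\cdot v|<s$, or within distance $s$ of another wall, have measure $\ll j^Cs$. The claim follows from the Borel--Cantelli lemma.

By Birkhoff's theorem we may also assume that $z$ returns to $U_0$ with positive frequency. Follow a radius of $W_k(z)$. By (\ref{dq}) and Proposition \ref{contr}, a collision point of the $j$-th excursion moves with speed $\ll\theta^j/|\nabla g\cdot v|$, for some $\theta<1$. The last collision point does not move.

Suppose that, for all $j\ge j_1$, the collision points of the $j$-th excursion have so far moved by less than $j^{-4A}$. Then the outgoing directions have changed by $O(j^{-3A})$, so $|\nabla g\cdot v|\ge j^{-A}/2$. Hence the displacement is in fact $\ll j^A\theta^j$. If $j_1$ is large, continuity shows that this holds along the whole radius. So the collision points, velocities and link lengths of $w$ and $z$ are exponentially close in $j$. This proves the second inequality.

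The focused fields satisfy $\dot J=-GJ$, where $G$ is a positive semidefinite $(n+1)\times(n+1)$ matrix with $Gv=0$. At the start of the last link, of length $\tau$, we have $G=(I-v\otimes v)/\tau$. Going backwards, a link of length $\tau$ and a collision act respectively by
$$
G\mapsto G(I+\tau G)^{-1},\qquad G\mapsto\mathcal RG\mathcal R+\Theta .
$$
Here $\mathcal R$ is the reflection, and $\Theta$ is the matrix of the form $\beta f''(\delta x)^2$, which is zero on the base.

Both maps are $1$-Lipschitz in $G$ for the operator norm, and $\|G\|\le1/\tau$ at the start of a link. By (F3), they depend on the collision data in a H\"older way, with constants polynomial in $j$. The errors thus simply add up. So the matrices of $w$ and $z$ on the $j$-th excursion are also exponentially close in $j$, uniformly in $k$.

Since $dy\,dp=dy_k\,dp_k$, we have
$$
D_k=\left|\det\frac{\partial y}{\partial p_k}\right|_{y_k\ \mathrm{fixed}}
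=\frac{\tau_{\rm last}^{\,n}}{|u_0|\,|u_k|}\prod\det(I+\tau G).
$$
The product is over the other links, with $G$ taken at the end of each link, and $u_0,u_k$ are the initial and final values of $u$. For $j\ge j_1$, the logarithms of corresponding factors for $w$ and $z$ differ by summable amounts. The earlier factors are bounded above and below. Indeed $z$ is good, so for large $k$ the fronts lie in a compact set on which the first $j_1+1$ excursions are regular.
\qed

By (\ref{suff}), $B_{-k}(w)-B_k(w')\ge cI$ for large $k$ and any points $w,w'\in U$ at which these slopes are defined. Thus $\pi_{-k}-\pi_k$ is strongly monotone. Let $z=(y,p)\in U_0\setminus\bad_r^+$ and $z'=(y',p')\in U_0\setminus\bad^-_{r'}$. Brouwer's theorem gives
\begin{equation}\label{cross}
|y-y'|+r'\le r,\quad|\pi_k(y')-p'|<cr'\quad\Longrightarrow\quad W_k(z)\cap W_{-k}(z')\ne\emptyset ,
\end{equation}
and the intersection is a single point.

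We recall two facts from entropy theory \cite{r}. For a finite partition, the future and past tail $\sigma$-algebras of the process it generates coincide mod $0$. Also, $F$ is a $K$-automorphism if these tails are trivial for an increasing sequence of finite partitions that generates all measurable sets.

So fix the partition of $\Sigma$ by a dyadic grid, and a set $A$ in its tail $\sigma$-algebra.

\begin{lemma}\label{hopf}
Consider the pairs $z\in U_0\setminus\bad_r^+$, $z'\in U_0\setminus\bad_{r'}^-$ such that $W_k(z)$ meets $W_{-k}(z')$ for all large $k$. Almost every such pair satisfies $\one_A(z)=\one_A(z')$.
\end{lemma}

\proof It suffices to treat a set $\mathcal G$ of pairs on which the constants and thresholds of Lemma \ref{dist}, for both time directions, and the threshold for $k$ are uniform. Let $w_k(z,z')$ be the intersection point.

The pair $(z,z')$ is recovered from $(w,y,y')$, with $w=w_k$, by following the level sets of $y_k$ and $y_{-k}$ from $w$ over straight segments to $y$ and $y'$. This defines a $C^1$ map on an open set. We have
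$$
dz=\frac{dy\,dy_k}{D_k(z)},\qquad dz'=\frac{dy'\,dy_{-k}}{D_{-k}(z')} .
$$
At $w$, the differential of $y_{\pm k}$ is $(\partial y_{\pm k}/\partial p)(\delta p-B_{\pm k}\delta y)$. So the Jacobian of $(w,y,y')\mapsto(z,z')$ is
$$
\frac{D_k(w)}{D_k(z)}\ \frac{D_{-k}(w)}{D_{-k}(z')}\ |\det(B_{-k}-B_k)(w)| ,
$$
which is bounded over $\mathcal G$. By the area formula, for all measurable $V$ and large $k$,
\begin{equation}\label{dens}
(\mu\times\mu)\{(z,z')\in\mathcal G\mid w_k\in V\}\le C\mu(V).
\end{equation}

Given $\delta>0$ and an integer $a$, approximate $A$ to within $\delta$ by a set determined by the cells visited at times $a,\dots,b$. Take $k\ge b$. The points $z$ and $w_k$ visit the same cells at those times, unless some $F^jz$, $j\ge a$, is within $C\theta^j$ of the grid. That event has measure $\ll\theta^a$. By (\ref{dens}), $\one_A(z)=\one_A(w_k)$ outside a subset of $\mathcal G$ of measure $\ll\delta+\theta^a$. Using the past tail, the same holds for $z'$. Let $\delta\to0$ and $a\to\infty$.
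\qed

\begin{proposition}\label{local}
$\one_A$ is almost everywhere constant in a neighborhood of $z_*$.
\end{proposition}

\proof Let $U_1$ be an open ball about $z_*$ with closure in the interior of $U_0$.

\emph{Step 1: $A$ has finite perimeter in $U_1$.} Let $\mathcal C\subset U_0$ be a cube of side $\eps$. Take $r'=N\eps$ and $r=2N\eps$, with $N$ a large constant. Then (\ref{cross}) applies to all good pairs in $\mathcal C$. If $\mathcal C\setminus\bad_{r'}^-$ has positive measure, Lemma \ref{hopf} makes $\one_A$ a.e.\ constant on $\mathcal C\setminus\bad_r^+$. So in every case
$$
\min\{\mu(\mathcal C\cap A),\,\mu(\mathcal C\setminus A)\}\le\mu(\mathcal C\cap\bad_r^+)+\mu(\mathcal C\cap\bad_{r'}^-).
$$
Sum over a cover of $U_1$ by overlapping cubes with bounded multiplicity. By Proposition \ref{tail}, $\int_{U_1}|\one_A(z+e)-\one_A(z)|\,dz\ll|e|$ for all small vectors $e$, as required.

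Suppose that $\one_A$ is not a.e.\ constant on $U_1$. By De Giorgi's theorem \cite[Thm.~3.59]{afp}, the reduced boundary of $A$ is rectifiable and has positive $\hm$-measure. At each of its points the blow-ups of $A$ converge in $L^1_{\rm loc}$ to a half-space bounded by the tangent hyperplane.

Reversing time if necessary, we may assume that this hyperplane is nonnegative on a subset of positive measure. By Lemma \ref{align}(ii), that subset contains a compact set $Z$, with $\hm(Z)>0$, all of whose points have a plain future. Shrinking $Z$, we may assume that $\hm(Z\cap B(z,s))\ll s^{2n-1}$ for all balls.

\emph{Step 2: the fronts near $Z$ are almost parallel.} Let $k\ge j$, and let $T_j\le T_k$ be the corresponding return times of a point of $U$. Let $J_1,J_2$ be the fields with the same initial $\delta y$, focused at $T_j$ and $T_k$. On $[0,T_j]$ we have $|J_i|\ll|\delta y|$ and $\int|\dot J_i|^2dt\ll|\delta y|^2$. Evaluating the constant $\omega(J_1,J_2)=\delta y\cdot(B_k-B_j)\delta y$ at a suitable time, we get
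$$
\|B_k-B_j\|\ll T_j^{-1/2}.
$$
Each $B_j$ is continuous near $z_0\in Z$, and $T_j(z_0)\to\infty$. So $B_k(z)$ has a limit $B_\infty(z_0)$ as $z\to z_0$ and $k\to\infty$. By Lemma \ref{plain}, the limit is negative definite.

The graph of $B_\infty$ is Lagrangian. If it were contained in the tangent hyperplane, it would contain the vector $\xi$ of that hyperplane, and then $E(\xi)<0$. This is excluded. So the graph contains a transversal vector $e=(e_y,B_\infty e_y)$, with $|e_y|=1$, pointing into the half-space of $A$.

Shrinking $Z$ again, we find $c_0>0$ such that, for all $z_0\in Z$, the balls $B(\pm e,2c_0)$ lie in opposite half-spaces. They are contained in a fixed ball $B(0,L')$.

\emph{Step 3: choice of a point.} Let $\kappa>0$ be small. By Fubini's theorem and Proposition \ref{tail},
\begin{align*}
\int_Z\mu(\bad^+_{4\eps}\cap B(z_0,L'\eps))\,d\hm(z_0)&=o(\eps^{2n}),\\
\int_Z\mu(\bad^-_{\kappa\eps}\cap B(z_0,L'\eps))\,d\hm(z_0)&\ll\kappa\,\eps^{2n}.
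\end{align*}
Fatou's lemma gives $z_0\in Z$ and a sequence $\eps\to0$ along which the first integrand is $o(\eps^{2n})$ and the second is at most $C\kappa\eps^{2n}$. Here $C$ does not depend on $\kappa$.

\emph{Step 4: contradiction.} If $\kappa$ is small compared with $c_0^{2n}$, then for small $\eps$ the set
$$
B(z_0-\eps e,c_0\eps)\setminus(A\cup\bad^-_{\kappa\eps})
$$
has positive measure. Some ball $B'$ of radius $\kappa^2\eps$ meets it in positive measure. The translate $B'+2\eps e$ lies in $B(z_0+\eps e,2c_0\eps)$. There the complement of $A\setminus\bad_{4\eps}^+$ has measure $o(\eps^{2n})$. So the translate meets $A\setminus\bad^+_{4\eps}$ in positive measure.

Take $z'$ and $z$ in these two intersections. Then $z-z'=2\eps e+O(\kappa^2\eps)$. By Step 2, for large $k$,
$$
|\pi_k(y')-p'|\le C\kappa^2\eps+o(\eps)<c\kappa\eps ,
$$
if $\kappa$ was chosen small enough. By (\ref{cross}) with $r=4\eps$ and $r'=\kappa\eps$, the fronts of $z$ and $z'$ meet. But $z\in A$ and $z'\notin A$, and such pairs have positive measure. This contradicts Lemma \ref{hopf}.
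\qed

\proofof{Theorem \ref{main}} The points of $\Sigma$ near which $\one_A$ is not a.e.\ constant form a relatively closed set. It is $\hm$-null, by Lemma \ref{align}(i) and Proposition \ref{local}. Such a set does not disconnect the convex open set $\Sigma\subset\R^{2n}$. Hence $A$ is trivial. As the dyadic grid was arbitrary, $F$ is a $K$-automorphism, and in particular it is ergodic.

Almost every orbit is regular, and by Lemma \ref{exc}(i) it meets the base infinitely often in both time directions. Thus the billiard flow is a suspension over $(\Sigma,F,\mu)$, and the collision map is a tower over it, with almost everywhere finite height. Both are therefore conservative and ergodic.
\qed

\end{document}
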